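\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{Weak rectangular diagrams, crossing spectrum, and crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $n$-crossing number of a knot $K$ satisfies $c_n(K)\leq C(c(K)/n+1)$, where $c(K)$ is the crossing number and $C$ is an absolute constant. For every alternating knot this is the true order of $c_n(K)$. We also show that the sequence $c_2(K),c_3(K),\ldots$ need not be monotone. To obtain the upper bound, we put pieces of a diagram in a weak rectangular position and then collapse the plane of the diagram.
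\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-crossing} of a knot projection is a point through which $n$ strands pass, pairwise transversely and at distinct heights. We call $n$ its \emph{multiplicity}. A \emph{multi-crossing diagram} is a projection with heights whose singular points are all of this kind, possibly with different multiplicities.

Adams \cite{ad1} proved that for each $n\geq 2$, every knot $K$ has a diagram with $n$-crossings only. The least number of crossings in such a diagram is the \emph{$n$-crossing number} $c_n(K)$, and $c_2(K)$ is the usual crossing number $c(K)$. The sequence $c_2(K),c_3(K),\ldots$ is called the \emph{crossing spectrum} of $K$ \cite{ad4}. For a non-trivial knot it starts at $c(K)$ and is eventually equal to $1$ \cite{ad3}.

This paper answers two questions about the crossing spectrum: how fast it decays in the worst case, and whether it is monotone. Our main result is the following.

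\begin{theorem}\label{theorem:main}
There is an absolute constant $C$ such that
\[ c_n(K)\leq C\left(\frac{c(K)}{n}+1\right) \]
for every knot $K$ and every $n\geq 2$.
\end{theorem}

For fixed $n$, the earlier general bounds gain only an additive constant over $c(K)$. For non-trivial knots $c_3(K)$ and $c_4(K)$ are at most $c(K)-1$ \cite{ad1,ad2}, and further additive gains for larger $n$ appear in \cite{ahp,ha}. We know of no earlier bound $c_n(K)\leq \gamma c(K)+\gamma'$ with $\gamma<1$ that is valid for all knots, for any value of $n$. At the other end of the spectrum, Even-Zohar, Hass, Linial and Nowik \cite{ehln} represented $K$ by a single crossing of multiplicity at most $2c(K)-1$. Cutting that crossing into smaller ones gives a bound of order $(c(K)/n)^2+1$, which is of no use when $n\leq\sqrt{c(K)}$.

In the opposite direction, Ito \cite{it} proved that $c(K)\leq(2n-4)c_n(K)$ if $K$ is alternating and $n>2$. Hence Theorem \ref{theorem:main} is optimal up to the value of $C$, and it determines the whole spectrum of an alternating knot up to an absolute factor.

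\begin{corollary}\label{cor:alternating}
If $K$ is a non-trivial alternating knot and $n>2$, then
\[ \max\left\{\frac{c(K)}{2n-4},\,1\right\}\leq c_n(K)\leq C\left(\frac{c(K)}{n}+1\right). \]
\end{corollary}

We turn to monotonicity, which was studied in \cite{ad4}. The inequalities $c_{n+2}(K)\leq c_n(K)$ and $c_{2n}(K)\leq c_n(K)$ are known \cite{ad1,ad4}. To our knowledge it has remained open whether $c_{n+1}(K)\leq c_n(K)$ always holds. The answer is negative. Let $T(p,q)$ denote the $(p,q)$-torus knot.

\begin{theorem}\label{theorem:monotone}
\begin{itemize}
\item[(i)] Let $n\geq4$ be even, let $j\geq2$ be coprime to $n+1$, and let $K=T(n+1,j(n-1))$. Then $c_n(K)=2j$, whereas for every odd $m\geq 3$,
\[ c_m(K)\geq \frac{4n\,(j(n-1)-1)}{(m-1)^2}. \]
\item[(ii)] For every knot $K$, $c_m(K)\leq c_n(K)$ whenever $m\geq 2n-1$.
\end{itemize}
\end{theorem}

The lower bound in (i) is an application of a genus bound of Guha \cite{gu}. For $m=n+1$ it exceeds $2j$, because $j(n-2)>2$. Letting $j$ grow, we obtain the following.

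\begin{corollary}\label{cor:monotone}
For every even $n\geq4$ there are knots with $c_{n+1}(K)>c_n(K)$. For example, $c_4(T(5,6))=4$ and $c_5(T(5,6))\geq5$. Moreover, $c_m(K)-c_n(K)$ is unbounded above whenever $n\geq4$ is even and $m\geq3$ is odd with $(m-1)^2<2n(n-1)$.
\end{corollary}

Thus $m=5$ is the only $m>4$ for which $c_m(K)\leq c_4(K)$ can fail. We do not decide whether $c_{n+1}(K)\leq c_n(K)$ holds for odd $n$.

The proof of Theorem \ref{theorem:main} rests on the idea behind Ito's \emph{weak rectangular diagrams} \cite{it}. If each vertical arc of a diagram is entirely over or entirely under, then these arcs can be placed in half-planes on the two sides of the plane of the diagram, and that plane can be collapsed. Ito uses this to pass from multi-crossings to arc presentations, and we use it to produce multi-crossings. We allow whole tangles in the upper half-planes and reorder the half-planes until the diagram is thin (Section \ref{section:weak}). We then collapse the plane by viewing it from the side (Theorem \ref{theorem:collapse}). This last step extends an argument of \cite{ehln}.

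Throughout, the constants implied by $O(\cdot)$ are absolute. We make no attempt to keep $C$ small.

\section{Multiplicities and walls}

\subsection{Raising the multiplicity}

We first show that an upper bound on the multiplicities is enough. A \emph{corner} at a crossing is a sector between two consecutive half-edges. Operations (a) and (b) in the following proof are modelled on those of \cite{ad1,ad4}.

\begin{proposition}\label{prop:raise}
Suppose that a knot $K$ has a multi-crossing diagram $D$ with $N$ crossings, all of multiplicity at most $q$. Then $c_n(K)\leq N$ for every $n\geq 2q-1$.
\end{proposition}

\begin{proof}
We draw $D$ on $S^2$. Suppose that we add closed curves, each passing through a crossing of $D$, so that the union is a multi-crossing projection with the same singular points. We claim that the union can be made into a diagram of $K$ without changing its multiplicities.

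Since the union is connected, we can number the curves $U_1,U_2,\ldots$ so that $U_i$ shares a corner with one of $D,U_1,\ldots,U_{i-1}$. Place $U_i$ above all of these, with height decreasing along $U_i$ from a base point. Then $U_i$ is a trivial knot, separated from the earlier curves by a level sphere. A band across the shared corner creates no crossing and takes the connected sum with $U_i$. This proves the claim.

We apply this in three ways.

(a) \emph{Adding two.} Add a small figure-eight curve whose double point is a given crossing and whose lobes lie in opposite corners. This raises the multiplicity of that crossing by two.

(b) \emph{Making all multiplicities even.} Starting next to a point of $D$, draw a curve $U$ parallel to $D$. Let $U$ pass through the crossing point, and so change sides, whenever $D$ passes through a crossing. This doubles every multiplicity. If $U$ returns on the side on which it started, close it up. Otherwise close it up with one extra double point, choose heights as above, and smooth this double point. This is again a connected sum with a trivial knot.

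(c) \emph{Making all multiplicities odd.} Orient $D$, and call a corner \emph{special} if its two half-edges are both incoming or both outgoing. The corner opposite to a special corner is special. At each crossing, add a short segment through each opposite pair of special corners. As we walk around a face, the direction of $D$ relative to the walk changes exactly at the special corners. Hence each face contains an even number of loose ends, and we join them in pairs by disjoint arcs.

As we go half-way around an $r$-crossing, we pass $r$ corners and switch between incoming and outgoing an odd number $s$ of times. So the new multiplicity is $r+(r-s)$, which is odd and at most $2r-1$.

Now apply (b) or (c), according to the parity of $n$, and then apply (a) as often as needed.
\end{proof}

\subsection{Torus knots}

We use the following result, which extends a theorem of Jab{\l}onowski \cite{ja} for triple crossings. Here $g(K)$ is the genus of $K$.

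\begin{theorem}[Guha \cite{gu}]\label{theorem:guha}
For every knot $K$ and every $k\geq1$, $c_{2k+1}(K)\geq 2g(K)/k^2$.
\end{theorem}

A half twist of either sign on $r$ adjacent strands of a braid can be drawn as one $r$-crossing, with heights monotone in the order of the strands.

\begin{proof}[Proof of Theorem \ref{theorem:monotone}]
Assertion (ii) is a special case of Proposition \ref{prop:raise}.

For (i), we work in the braid group on $n+1$ strands. Put $\delta=\sigma_1\cdots\sigma_n$. Let $\Delta$, $\Delta'$ and $\Delta''$ be the positive half twists on all strands, on the first $n$ strands, and on the last $n$ strands. The standard relations $\Delta=\delta\Delta'$, $\Delta''=\Delta\Delta'\Delta^{-1}$ and $\Delta^2=\delta^{n+1}$ give
\[ \Delta'\Delta''=\delta^{-1}\Delta^2\delta^{-1}=\delta^{n-1}. \]
The numbers $n+1$ and $j(n-1)$ are coprime, and $K$ is the closure of $(\Delta'\Delta'')^j$. Hence $c_n(K)\leq 2j$.

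Murasugi \cite{mu} proved that $c(T(p,q))=(p-1)q$ for $2\leq p<q$, so $c(K)=jn(n-1)$. An $n$-crossing perturbs to $n(n-1)/2$ double points, and therefore $c_n(K)\geq 2j$.

Finally, $2g(K)=n(j(n-1)-1)$. The bound on $c_m(K)$ now follows from Theorem \ref{theorem:guha}.
\end{proof}

\subsection{From walls to multi-crossings}

A \emph{tangle} is a disjoint union of properly embedded arcs in $[0,1]\times\R^2$, considered up to isotopy fixing the ends. It has no closed components. We use coordinates $(x,y,z)$ and draw diagrams in the $xy$-strip, with $z$ as the height. Products of tangles are read from left to right.

\begin{definition}[Labelling]
A \emph{labelling} of an ordinary tangle diagram is a smooth embedding $\ell$ of the disjoint union of its strands into $(0,\infty)$. A crossing is \emph{direct} if the over-strand has the larger label there, and \emph{reverse} otherwise. A braid is \emph{direct} if all its crossings are direct.
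\end{definition}

Given the order of the labels, a direct braid is determined by its permutation, because its strands can be put at different constant heights. The inverse of a direct braid is direct.

\begin{definition}[Wall]
A \emph{$q$-wall} is a simple curve in the open strip which runs from $y=-\infty$ to $y=+\infty$, is vertical outside a compact set, avoids the crossings, and meets the diagram transversely in at most $q$ points. A family of disjoint walls is \emph{separating} if no component of its complement contains both a direct and a reverse crossing.
\end{definition}

The next theorem turns each wall into a single multi-crossing.

\begin{theorem}\label{theorem:collapse}
Let $T$ be a labelled tangle diagram with no ends on the left and $e\leq q$ ends on the right. If $T$ has a separating family of $N$ $q$-walls, then the tangle has a multi-crossing diagram with at most $N+2e+1$ crossings, all of multiplicity at most $q$.
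\end{theorem}

\begin{proof}
Let $\lambda$ be the direct braid that sorts the ends of $T$ so that their labels increase with $y$. Put $T'=T\lambda$, extend the labelling to $T'$, and arrange that $y=\ell$ at each end of $T'$. After adding one wall between $T$ and $\lambda$, we have a separating family for $T'$. By a planar isotopy we make all the walls vertical lines.

Choose a smooth function $\varphi(x)$ with $\varphi(1)=1$ which is positive at the direct crossings, is negative at the reverse crossings, and has only simple zeros, all of them on walls. Lift the diagram $T'$ to space by
\[ z=\varphi(x)\,\ell. \]
By the choice of signs, this lift realizes the crossing information of $T'$.

Now project the lift to the $xz$-plane. Since $\ell$ is injective, two distinct points have the same image only if they lie on a common wall $x=x_0$ with $\varphi(x_0)=0$. The projection is an immersion. Indeed, where the derivative of $x$ along a strand vanishes we are not on a wall, so the derivative of $z$ is $\varphi\,\ell'\neq0$. The branches that meet the wall $x=x_0$ pass through $(x_0,0)$ with the pairwise distinct slopes $\varphi'(x_0)\ell$. Hence this projection has at most $N+1$ singular points, and they are multi-crossings of multiplicity at most $q$.

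To see that the new diagram represents the same tangle, consider the invertible linear maps
\[ A_t(x,y,z)=(x,\ (1-t)y+tz,\ z-y)\qquad(0\leq t\leq1). \]
The ends of the lift satisfy $y=z$, so their images do not depend on $t$. The image of the lift under $A_0$ has the diagram $T'$, and its image under $A_1$ has the new diagram.

It remains to draw $\lambda^{-1}$, since $T$ is isotopic to $T'\lambda^{-1}$. This is a direct braid which starts in the sorted order. We can realize it in $e-1$ steps: for $i=2,\ldots,e$, the strand with the $i$-th smallest label passes over some adjacent strands with smaller labels. A strand passing over $r$ adjacent strands is a half twist on $r+1$ strands followed by an opposite half twist on $r$ strands. So $\lambda^{-1}$ needs at most $2e$ crossings, of multiplicity at most $e$.
\end{proof}

We find walls one slice at a time. A \emph{block slice} is a braid in which a block $A$ of consecutive strands passes over an adjacent block $B$, with no other crossings. It may have many crossings, but it needs few walls.

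\begin{lemma}\label{lemma:slice}
Let $S$ be a labelled tangle diagram with at most $r$ ends on each side.
\begin{itemize}
\item[(i)] If $S$ has at most $k$ crossings, then it has a separating family consisting of one $(8k+3r)$-wall.
\item[(ii)] If $S$ is a block slice, then after an isotopy it has a separating family of three $r$-walls.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The diagram has at most $2k+r$ edges. Draw a spanning tree of its dual graph, which crosses each edge at most once. Join the tree by an arc inside a face to the left side of the strip, and also to each direct crossing, so that the result is still a tree. Take a thin neighborhood of the union of this tree and the left side. It contains all the direct crossings and no reverse crossing. Its frontier is a wall that meets $S$ in at most $r+2(2k+r)+4k$ points.

(ii) A braid on $A$ alone, or on $B$ alone, slides through the block crossing. So we may first sort $A$ and $B$ separately by direct braids, then cross the blocks, and finally undo the sorting by direct braids.

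We cross the sorted blocks in two stages. In the first stage we merge them into the totally sorted order, and in the second we complete the exchange. Suppose that $A$ starts at larger $y$ than $B$. Then $a\in A$ crosses $b\in B$ in the first stage if $\ell(a)<\ell(b)$, and in the second stage otherwise. So the first stage has only reverse crossings and the second has only direct ones. If $A$ starts at smaller $y$, the types are interchanged. The three vertical lines between the four parts are the required walls.
\end{proof}

\section{From knot diagram to weak rectangular position}\label{section:weak}

In a weak rectangular diagram \cite{it}, each vertical arc lies in a half-plane above or below the plane $z=0$ that contains the horizontal arcs. We need a version in which the upper half-planes carry tangles.

\begin{definition}[Weak rectangular position]\label{definition:weak}
Fix finitely many points on the line $z=0$ of the $yz$-plane, called \emph{legs}. Suppose that we are given
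\begin{itemize}
\item tangle diagrams with ends at legs, called \emph{cells}, which lie in disjoint discs of the half-plane $z\geq0$;
\item disjoint arcs in the half-plane $z\leq0$ joining pairs of legs, called \emph{chords}.
\end{itemize}
We assume that each leg belongs to exactly one cell and to at most one chord. A leg that belongs to no chord is \emph{free}.

Choose numbers $x_P,x_\gamma\in(0,1)$ for the cells $P$ and the chords $\gamma$, with $x_P<x_\gamma$ whenever $P$ and $\gamma$ share a leg. Put $P$ in a thin neighborhood of the plane $x=x_P$, and put $\gamma$ in the plane $x=x_\gamma$. For each leg, draw a segment parallel to the $x$-axis from its cell to its chord, or to the plane $x=1$ if the leg is free. If the result has no closed component, we call it a tangle in \emph{weak rectangular position}.
\end{definition}

The isotopy class of this tangle does not depend on the numbers $x_P,x_\gamma$. Indeed, the admissible choices form a convex set. No collision occurs when we move in this set, because the projections of different cells and chords to the $yz$-plane meet only at shared legs.

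We will choose the cells and their order so that the tangle is thin. This requires two facts on planar graphs, in which we allow loops and multiple edges. The first is proved by constructing a spanning tree of small congestion in the sense of \cite{os}.

\begin{lemma}\label{lemma:split}
Let $X$ be a connected planar graph with $s$ vertices and maximum degree at most four. Give the vertices positive weights with total $w$, each at most $w/3$. Then deleting at most $a\sqrt{s}$ edges, where $a=66$, splits $X$ into two connected graphs, each of weight at least $w/6$.
\end{lemma}

\begin{proof}
We first show by induction on $s$ that $X$ has a spanning tree $\tau$ with the following property: for each edge $f$ of $\tau$, at most $a\sqrt s$ edges of $X$ join the two components of $\tau-f$.

Let $s\geq2$. By the Lipton--Tarjan theorem \cite{lt}, there is a set of at most $2\sqrt{2s}$ vertices whose removal leaves components with at most $2s/3$ vertices each. Let $E$ be the set of edges at these vertices. Then $|E|\leq12\sqrt s$, and every component of $X-E$ has at most $2s/3$ vertices. Take a tree in each component by induction, and join these trees by edges of $E$ to form $\tau$. A component of $X-E$ that does not contain $f$ lies on one side of $\tau-f$. So the two sides are joined by at most $12\sqrt s+a\sqrt{2s/3}\leq a\sqrt s$ edges.

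Now choose a vertex $v$ such that every component of $\tau-v$ has weight at most $w/2$. There are at most four such components, and their total weight is at least $2w/3$. So one of them has weight between $w/6$ and $w/2$. Delete all edges between it and the rest of $X$.
\end{proof}

The second fact is a variant of Frederickson's divisions of planar graphs \cite{fr}. Put $b=10a$ and $M=6b^2$.

\begin{lemma}\label{lemma:division}
Let $G$ be a connected $4$-regular planar graph with $c$ vertices, and let $k\geq3$ be an integer. There is a non-empty set $F$ of at most $c/k+3$ edges such that every component $X$ of $G-F$ has the following properties. Here $|X|$ is the number of vertices of $X$, and $e(X)$ is the number of half-edges of $F$ at $X$.
\begin{itemize}
\item[(a)] $|X|\leq Mk^2$ and $1\leq e(X)\leq Mk$.
\item[(b)] The vertices of $X$ can be partitioned into sets $P_1,\ldots,P_m$, with $m\leq1+6|X|/k$, each of which has at most $k$ elements and spans a connected subgraph of $X$.
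\item[(c)] For each $j$, only $O(k)$ edges of $X$ join $P_1\cup\cdots\cup P_j$ to $P_{j+1}\cup\cdots\cup P_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $F$ consisting of one edge. As $G$ has no bridge, $G-F$ is connected. At each stage, give a vertex the weight $1+kh$, where $h$ is the number of half-edges of $F$ at that vertex. As long as some component has weight $w>Mk^2$, split it by Lemma \ref{lemma:split} and add the deleted edges to $F$. The lemma applies since $1+4k\leq w/3$. When the process stops, (a) holds.

We claim that a component of weight $w\geq Mk^2/6$ causes at most $w/k-b\sqrt w$ further deletions in total. We use induction on its number of vertices. If $w\leq Mk^2$, there are no deletions, and the bound is non-negative since $w\geq b^2k^2$. Otherwise we delete $t\leq a\sqrt w$ edges and obtain components of weights $w_1+kt$ and $w_2+kt$, where $w_1+w_2=w$ and $w_1,w_2\geq w/6$. Since $\sqrt{1/6}+\sqrt{5/6}>1.3$, the total number of deletions is at most
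\[ t+\frac{w+2kt}{k}-b(\sqrt{w_1}+\sqrt{w_2})\leq \frac wk+(3a-1.3b)\sqrt w=\frac wk-b\sqrt w. \]
This proves the claim. The initial weight is $c+2k$, so $|F|\leq c/k+3$.

Next, fix a component $X$. Split it repeatedly by Lemma \ref{lemma:split}, now with unit weights, until every part has at most $k$ vertices. If there is more than one part, each has at least $k/6$ vertices. This gives (b).

Number the parts from left to right as the leaves of the binary tree of splittings. An edge counted in (c) is deleted when some ancestor of $P_j$ is split. Sizes drop by a factor of at least $6/5$ at each splitting. So the number of such edges is at most $a\sqrt{|X|}\sum_{i\geq0}(5/6)^{i/2}$, which is $O(k)$ by (a).
\end{proof}

We can now construct the required diagrams.

\begin{proposition}\label{prop:main}
For every integer $k\geq3$, a non-trivial knot $K$ has a multi-crossing diagram with $O(c(K)/k+1)$ crossings, all of multiplicity $O(k)$.
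\end{proposition}

\begin{proof}
Let $D$ be a diagram of $K$ on $S^2\subset S^3$ with $c(K)$ double points. Apply Lemma \ref{lemma:division} to its underlying graph $G$. In Steps 1--4 we treat one component $X$ of $G-F$, with parts $P_1,\ldots,P_m$ and $e=e(X)$.

\smallskip
\emph{Step 1: the weak rectangular position.}
For each $j$, let $N_j$ be a thin disc neighborhood of a spanning tree of the subgraph of $X$ spanned by $P_j$. The tangle diagram $D\cap N_j$ has at most $k$ crossings and at most $2k+2$ ends. We call it the cell $P_j$, and we call its ends legs.

Choose $m-1$ edges of $X$ that connect the cells as a tree. Alongside each of them, but disjoint from $D$, attach a thin band joining the two corresponding discs. The union of the discs $N_j$ and the bands is a disc $B_X$. The discs $B_X$ for different $X$ are disjoint, and outside them $D$ has no crossings.

The arcs of $D$ outside $B_X$ that come from edges of $X$ have both ends on $\partial B_X$. We call them chords. The remaining $e$ legs belong to edges of $F$, and we call them free.

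The chords are disjoint arcs in the disc $S^2\setminus\operatorname{Int}B_X$. Push this disc, carrying the chords and nothing else, into the ball below the diagram, keeping its boundary fixed. Inside that ball, move it until it lies just under $B_X$. Doing this for each $X$ in turn, we express $K$ as the union of tangles $T_X$, one over each $B_X$, and disjoint arcs of $S^2$ that come from $F$. Since $K$ is a knot and $F\neq\emptyset$, $T_X$ has no closed component.

Identify $B_X$ with a rectangle having all the legs on its right side. Fold the rectangle upwards about this side, and let the chords hang downwards from it. This puts $T_X$ in weak rectangular position.

\smallskip
\emph{Step 2: intervals.}
We divide the legs into \emph{intervals} of consecutive legs. We cut the line of legs at each place where $\partial B_X$ runs along a band, and on both sides of each free leg. Then each interval belongs to a single cell, and each free leg is an interval by itself. The number $p$ of intervals is at most $2m+2e+1$.

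Since the chords are disjoint, the pairs of distinct intervals joined by chords are the edges of an outerplanar graph. So there are at most $2p$ such pairs. Disjointness has two more consequences.
\begin{itemize}
\item[($*$)] If a chord has both legs in one interval, then the legs between them are joined to each other by chords.
\item[($**$)] After the chords in ($*$) are removed, the chords joining two given intervals $I\neq J$ are nested, and their legs are consecutive in $I$ and in $J$.
\end{itemize}

\smallskip
\emph{Step 3: slices.}
We choose the numbers in Definition \ref{definition:weak} so that the cells appear in the order $P_1,\ldots,P_m$, and each chord appears right after the later of the cells to which it is attached. Among the chords following $P_j$, we put those with both legs in one interval first, innermost first. We group the others according to the pair of intervals they join. We now read $T_X$ from left to right.

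The cell $P_j$ lies above the plane $z=0$, which contains all the strands already present. So we can slide it over these strands to the side of large $y$, and lay it flat there. This gives a slice with at most $k$ crossings. Its legs then return to their places, passing over the other strands. We move them one interval at a time, starting with the interval of smallest $y$. This takes one block slice for each interval of $P_j$.

By ($*$), the chords with both legs in one interval are caps without crossings. By ($**$), the group of chords joining $I$ and $J$ is a block slice followed by nested caps. In this block slice, the strands coming from $I$ pass under the strands that separate them from their partners in $J$.

Therefore $T_X$ is a product of $m$ slices with at most $k$ crossings each, at most $3p$ block slices, and slices without crossings.

Just before $P_j$ appears, every strand present comes from a free leg or from an edge of $X$ joining $P_1\cup\cdots\cup P_{j-1}$ to a later cell. The cell $P_j$ adds at most $2k+2$ strands. By Lemma \ref{lemma:division} (a) and (c), every slice has $O(k)$ ends on each side.

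\smallskip
\emph{Step 4: the collapse.}
Choose any labelling of $T_X$. Apply Lemma \ref{lemma:slice} to each slice that has crossings, and add a wall along the left side of that slice. We obtain a separating family of at most $4(m+3p)$ walls, each meeting the diagram in $O(k)$ points. By Theorem \ref{theorem:collapse}, $T_X$ has a multi-crossing diagram whose multiplicities are $O(k)$ and whose number of crossings is
\[ O(m+e)=O\left(\frac{|X|}{k}+e(X)\right). \]
Here we used Lemma \ref{lemma:division} (b) and $e(X)\geq1$.

\smallskip
Finally, we insert these diagrams into the discs $B_X$. Since $\sum_X|X|=c(K)$ and $\sum_Xe(X)=2|F|\leq2c(K)/k+6$, the resulting diagram of $K$ has $O(c(K)/k+1)$ crossings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We may assume that $K$ is non-trivial. Let $C_1$ be an integer such that Proposition \ref{prop:main} gives at most $C_1(c(K)/k+1)$ crossings, of multiplicity at most $C_1k$.

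If $n\geq6C_1$, take $k=\lfloor n/(2C_1)\rfloor$. Then $k\geq3$, $k\geq n/(4C_1)$ and $n\geq2C_1k$. Proposition \ref{prop:raise} gives
\[ c_n(K)\leq C_1\left(\frac{4C_1c(K)}{n}+1\right). \]
If $n<6C_1$, then Proposition \ref{prop:raise} with $q=2$ gives $c_n(K)\leq c(K)\leq6C_1c(K)/n$, the case $n=2$ being trivial. So the theorem holds with $C=6C_1^2$.
\end{proof}

\begin{remark}
Separating the two types of crossings by a single curve, and viewing that curve end-on, is the method by which \cite{ehln} bounds the petal number. Theorem \ref{theorem:collapse} and Lemma \ref{lemma:slice} (i) are versions of it for tangles and for many curves.

Applied directly to pieces with $k$ crossings, that method pays for every end of every piece, and in general there are of order $c(K)/\sqrt k$ ends. The weak rectangular position lets us line up many cells in one thin tangle, so that we pay only for the $O(c(K)/k+1)$ edges of $F$. This accounts for the factor $1/n$ in Theorem \ref{theorem:main}.
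\end{remark}

\end{document}
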